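\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[A one-test proof of the integral volume criterion]
{A One-Test Proof of the Integral Volume Criterion for Quasilinear
Inequalities with Gradient Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Qin, Sun, and Xiao proved that the divergence of a volume integral implies
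the Liouville property for $-\Delta_m u\ge u^p|\nabla u|^q$ on a complete
Riemannian manifold, in the superhomogeneous range. We give a short proof of
their theorem with a single test function, a distance cutoff shifted by a
bounded decreasing function of the solution. The flux against this cutoff is
estimated pointwise, and one integration produces a telescoping inequality.
Neither an energy estimate nor H\"older's inequality is needed. The proof
covers the whole parameter range, smooth weighted measures, and Sobolev
solutions without local bounds. A cutoff of the same kind treats
subhomogeneous reactions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The inequality and the volume criterion}
Let $M$ be a connected, complete, noncompact Riemannian manifold without
boundary, with volume measure $\mu$. Fix $o\in M$, and put $r=d(o,\cdot)$,
$B_R=\{r<R\}$, and $V(R)=\mu(B_R)$. For $m>1$, this note concerns positive
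solutions of
\begin{equation}\label{eq:main}
 -\Delta_m u\ge u^p|\nabla u|^q,\qquad
 \Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u).
\end{equation}
The main theorem of Qin--Sun--Xiao \cite[Theorem 2.3]{QSX} states that, for
$p\ge0$ and $m-1-p<q<m$, the condition
\begin{equation}\label{eq:volume}
 \int^\infty
 \frac{R^{(mp+q)/(m-1)-1}}{V(R)^{(p+q-m+1)/(m-1)}}\dd R=\infty
\end{equation}
forces the right-hand side of \eqref{eq:main} to vanish. Nothing else is
assumed about the geometry. Our purpose is to give a simpler proof.

\subsection{Earlier results and their proofs}
Testing with a cutoff times a small negative power of the solution is a
standard route to nonexistence; see Mitidieri--Pohozaev \cite{MP}.
Grigor'yan--Sun \cite{GS} combined such a test with an ordinary cutoff test to
find the sharp logarithmic volume bound for $-\Delta u\ge u^p$.
Sun--Xiao--Xu \cite{SXX} obtained volume bounds for \eqref{eq:main} for all
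real $p,q$. For $m=2$ and $q=0$, the sufficiency of \eqref{eq:volume} was
conjectured by Grigor'yan--Sun--Verbitsky \cite{GSV}.

For $q=0$, Gu--Hao--Huang--Sun \cite{GHHS1,GHHS2} proved the criterion on
graphs, by decomposing a Green current into paths and applying a Hardy
inequality along each path. Qin--Sun \cite{QS} proved it on manifolds by two
tests and a recurrence for the mass of the source. The case $p=0$ is covered
by Goffi \cite{Goffi}. To our knowledge, the only earlier proof for the mixed
reaction is that of \cite{QSX}, which follows the two-test scheme. Its first
test bounds a weighted energy, its second bounds the mass in terms of that
energy, and the energy is then eliminated.

\subsection{What is simplified and what is borrowed}
We place the negative power of $u$ inside the cutoff and use
\[
 \eta=\min\Bigl\{1,\Bigl(2-\frac rR+H\Bigl(\frac ut\Bigr)\Bigr)_+\Bigr\},
\]
where $H$ is positive, bounded, and decreasing, and $t>0$ is a constant. This
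function still equals $1$ on $B_R$ and vanishes outside a ball of comparable
radius. The gain is that $\ip{\nabla u}{\nabla\eta}$ can be positive only
where $|\nabla u|$ is bounded in terms of $u$. At such a point either the
gradient is small, or $u$ is large enough for the source to dominate the flux.
This pointwise alternative replaces the energy estimate and both applications
of H\"older's inequality.

The idea of keeping the annular mass of the source and telescoping a negative
power of its mass in balls is due to \cite{QS,QSX}. Test functions depending
jointly on the solution and the distance are familiar from the weak maximum
principle at infinity; see Pigola--Rigoli--Setti \cite{PRS} and
Bianchini--Mari--Pucci--Rigoli \cite{BMPR}. The contribution here is the
cutoff above and its pointwise estimate. No result of the cited papers is used
in the proofs.

Section~\ref{sec:results} contains the statements. The complete proof of the
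main theorem consists of Sections~\ref{sec:cutoff} and~\ref{sec:mainproof}.
The rest of the note derives companion criteria and extensions.

\section{Main results}\label{sec:results}
\subsection{Weak solutions and notation}
Throughout, we write
\[
 k=m-1,\qquad X=|\nabla u|^{m-2}\nabla u,\qquad f=u^p|\nabla u|^q.
\]
At critical points of $u$ we set $X=0$, and we use $0^0=1$ and $0^q=+\infty$
for $q<0$. Integrals over subsets of $M$ are taken with respect to $\mu$. The
following notions are those of \cite{QSX}.

\begin{definition}\label{def:solution}
A positive function $u\in C^1(M)$ is an \emph{admissible solution} of
\eqref{eq:main} if $f\in L^1_{\loc}(M)$ and
\begin{equation}\label{eq:weak}
 \int_M f\psi\le\int_M\ip X{\nabla\psi}
\end{equation}
for all compactly supported Lipschitz functions $\psi\ge0$. The
\emph{Liouville property} holds if all admissible solutions are constant
(when $q>0$), or if there are none (when $q\le0$).
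\end{definition}

\subsection{Integral criteria}
\begin{theorem}[The superhomogeneous criterion]\label{thm:main}
Let $p\ge0$ and $p+q>m-1$, and assume \eqref{eq:volume}. Then $f=0$ almost
everywhere for every admissible solution. In particular, \eqref{eq:main} has
the Liouville property.
\end{theorem}

This is \cite[Theorem 2.3]{QSX}, without the restriction $q<m$. The two other
integral criteria of that paper \cite[Theorem 2.4 and Proposition 2.5]{QSX}
follow by a substitution. The second of them is a classical test for
$m$-parabolicity; see \cite{Hol}.

\begin{corollary}[Negative powers and parabolicity]\label{cor:others}
\leavevmode
\begin{enumerate}
\item Let $p<0$ and $q>m-1$. If \eqref{eq:volume} holds with $p$ replaced by
$0$, then every admissible solution of \eqref{eq:main} is constant.
\item If $\int^\infty(R/V(R))^{1/(m-1)}\dd R=\infty$, then every positive
$u\in C^1(M)$ with $-\Delta_mu\ge0$ weakly is constant.
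\end{enumerate}
\end{corollary}

\subsection{Subhomogeneous growth}
Put $h_{m-q}(M)=\liminf_{R\to\infty}R^{q-m}\log V(R)$.

\begin{theorem}[The subhomogeneous criterion]\label{thm:sub}
Let $p+q<m-1$. Then \eqref{eq:main} has the Liouville property if $q=m-1$ and
$h_1(M)=0$, or if $q<m-1$ and $h_{m-q}(M)<\infty$.
\end{theorem}

This contains \cite[Theorem 2.9]{QSX}, which requires $h_{m-q}(M)=0$ in both
cases. For $q<m-1$ it also covers the critical growth $\exp(CR^{m-q})$, left
undecided there. Growth conditions of the same form occur in the maximum
principles of \cite{BMPR}, and we claim no priority for them. The entropy
threshold on the line $p+q=m-1$ and the model manifolds of \cite{QSX} are
separate results, which we do not revisit.

\subsection{Comparison with the earlier proof}
Table~\ref{tab:comparison} lists what each proof of Theorem~\ref{thm:main}
uses.

\begin{table}[htbp]
\centering\small
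\caption{The two proofs of the superhomogeneous criterion.}
\label{tab:comparison}
\begin{tabular}{>{\raggedright\arraybackslash}p{2.9cm}
 >{\raggedright\arraybackslash}p{6.2cm}
 >{\raggedright\arraybackslash}p{5cm}}
\toprule
Ingredient&\cite[Sections 3.2 and 4.1]{QSX}&This note\\
\midrule
Tests&Two, linked by a weighted energy&One\\[3pt]
Local estimate&Two three-factor H\"older inequalities, with six weights
 &The bound $x^\theta\le1+x$ for $0<\theta<1$\\[3pt]
The case $p=0$&A separate argument&Included\\[3pt]
Summation&A mass bound, a mass recurrence, and a series--integral comparison
 &One telescoping inequality\\
\bottomrule
\end{tabular}
\end{table}

\section{The shifted cutoff and a pointwise estimate}\label{sec:cutoff}
Let $p\ge0$ and $\delta=p+q-k>0$. Fix $a>0$ so small that
\[
 s:=q+\frac p{1+a}>k,
\]
and set
\[
 b=\frac s{s-k}>1,\qquad L=3+\frac1a,\qquad
 H(w)=\int_w^\infty\frac{\dd\tau}{\max\{1,\tau\}^{1+a}}\quad(w\ge0).
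\]
Then $H$ is of class $C^1$, and $0<H\le H(0)=L-2$.

\begin{lemma}[Pointwise flux estimate]\label{lem:flux}
Let $u\in C^1(M)$ be positive, let $R,t>0$, and put
\[
 \eta=\min\Bigl\{1,\Bigl(2-\frac rR+H\Bigl(\frac ut\Bigr)\Bigr)_+\Bigr\}.
\]
Then $\eta$ is Lipschitz, equals $1$ on $B_R$, and vanishes outside $B_{LR}$.
Almost everywhere,
\begin{equation}\label{eq:flux}
 \ip X{\nabla\eta^b}\le
 b\Bigl(\frac{t^k}{R^m}+\frac{f\eta^b}{t^\delta R^{m-q}}\Bigr)
 \mathbf 1_{B_{LR}\setminus B_R}.
\end{equation}
\end{lemma}

\begin{proof}
The values of $\eta$ on $B_R$ and outside $B_{LR}$ follow from $0<H\le L-2$.
The function $\eta$ is locally Lipschitz, and its support is compact because
$M$ is complete. Since $\nabla\eta=0$ almost everywhere on
$\{\eta=0\}\cup\{\eta=1\}$, it suffices to prove \eqref{eq:flux} on the set
$\{0<\eta<1\}\subset B_{LR}\setminus B_R$.

Write $w=u/t$ and $y=R|\nabla u|/t$. Almost everywhere on this set,
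$\nabla\eta=-\nabla r/R+H'(w)\nabla u/t$ and $|\nabla r|\le1$, so that
\begin{equation}\label{eq:sign}
 \ip X{\nabla\eta^b}\le\frac{b\,t^k}{R^m}\,\eta^{b-1}y^k
 \Bigl(1-\frac y{\max\{1,w\}^{1+a}}\Bigr).
\end{equation}
The right-hand side is nonpositive unless $0<y<\max\{1,w\}^{1+a}$. In that
case we claim that
\begin{equation}\label{eq:scalar}
 \eta^{b-1}y^k\le1+\eta^bw^py^q.
\end{equation}
This is clear if $y\le1$. If $y>1$, then $w>y^{1/(1+a)}$, and hence
$w^py^q\ge y^s$. As $b-1=bk/s$ and $0<k/s<1$,
\[
 \eta^{b-1}y^k=(\eta^by^s)^{k/s}\le1+\eta^by^s\le1+\eta^bw^py^q,
\]
which proves the claim. Now bound the last factor of \eqref{eq:sign} by $1$,
apply \eqref{eq:scalar}, and substitute $w^py^q=t^{-p-q}R^qf$. The result is
\eqref{eq:flux}.
\end{proof}

\section{Proofs of the integral criteria}\label{sec:integral}
\subsection{Superhomogeneous reactions}\label{sec:mainproof}
We prove Theorem~\ref{thm:main}. Let $u$ be an admissible solution, and set
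\[
 F(R)=\int_{B_R}f,\qquad \gamma=\frac\delta k,\qquad
 Q=m-q+m\gamma=\frac{mp+q}k.
\]
Condition \eqref{eq:volume} reads
$\int^\infty R^{Q-1}V(R)^{-\gamma}\dd R=\infty$. Suppose that $F(R_0)>0$ for
some $R_0>0$.

\paragraph{Step 1: the test.}
Given $R\ge R_0$, define $t>0$ by
\begin{equation}\label{eq:t}
 \frac{b\,t^k}{R^m}\,V(LR)=\frac{F(R)}2.
\end{equation}
Let $\eta$ be the cutoff of Lemma~\ref{lem:flux} and let $I=\int_Mf\eta^b$, so
that $0<F(R)\le I\le F(LR)<\infty$. Taking $\psi=\eta^b$ in \eqref{eq:weak}
and using \eqref{eq:flux}, we get
\[
 I\le\frac{F(R)}2+\frac{b\,(I-F(R))}{t^\delta R^{m-q}}.
\]
The first term on the right is at most $I/2$. Therefore
\begin{equation}\label{eq:ratio}
 t^\delta R^{m-q}\le2b\Bigl(1-\frac{F(R)}I\Bigr)
 \le2b\Bigl(1-\frac{F(R)}{F(LR)}\Bigr).
\end{equation}

\paragraph{Step 2: telescoping.}
By \eqref{eq:t}, the left-hand side of \eqref{eq:ratio} equals
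$(2b)^{-\gamma}F(R)^\gamma R^QV(LR)^{-\gamma}$. For $0<x\le1$ we have
$1-x\le\max\{1,1/\gamma\}(1-x^\gamma)$; this is obvious for $\gamma\ge1$ and is
Bernoulli's inequality for $\gamma<1$. Hence, with
$C=(2b)^{1+\gamma}\max\{1,1/\gamma\}$,
\begin{equation}\label{eq:telescope}
 \frac{R^Q}{V(LR)^\gamma}\le C\bigl(F(R)^{-\gamma}-F(LR)^{-\gamma}\bigr)
 \qquad(R\ge R_0).
\end{equation}
Integration against $\dd R/R$ gives, for every $S>R_0$,
\[
 \int_{R_0}^S\frac{R^{Q-1}}{V(LR)^\gamma}\dd R
 \le C\Bigl(\int_{R_0}^{LR_0}-\int_S^{LS}\Bigr)F(R)^{-\gamma}\frac{\dd R}R
 \le\frac{C\log L}{F(R_0)^\gamma}.
\]
After the change of variable $R\mapsto R/L$, this contradicts
\eqref{eq:volume}. Thus $f=0$ almost everywhere. For $q>0$ this makes $u$
constant, and for $q\le0$ it is impossible, since then $f>0$. \qed

\subsection{Negative powers and parabolicity}
We prove Corollary~\ref{cor:others} by a concave substitution, as in
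\cite[Remark 4.1]{QSX}, shifted so as to preserve positivity. For $c>0$ let
$v=\int_0^u(1+\tau)^{-c}\dd\tau>0$. Then
$|\nabla v|^{m-2}\nabla v=(1+u)^{-ck}X$. Replacing $\psi$ by $(1+u)^{-ck}\psi$
in \eqref{eq:weak} shows that, weakly,
\begin{equation}\label{eq:concave}
 -\Delta_mv\ge(1+u)^{-ck}f+ck(1+u)^{-ck-1}|\nabla u|^m.
\end{equation}

For (1), take $c=-p/(q-k)$, so that $p-ck=-cq$. Since $u^p\ge(1+u)^p$, the
first term on the right is at least $|\nabla v|^q$. Thus $v$ is an admissible
solution for the exponents $(0,q)$, and it is constant by
Theorem~\ref{thm:main}.

For (2), the same computation with $c=1$, and with $0$ in place of $f$, gives
$-\Delta_mv\ge k|\nabla v|^m$. Thus $kv$ is an admissible solution for the
exponents $(0,m)$. For these exponents \eqref{eq:volume} is the hypothesis of
(2), so $v$ is constant. \qed

\section{Subhomogeneous reactions and finite lower growth}\label{sec:sub}
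We prove Theorem~\ref{thm:sub}. Put $d=k-q\ge0$, so that $p<d$. Constants are
not admissible solutions when $q\le0$. It is therefore enough to show that a
nonconstant admissible solution $u$ forces $h_{m-q}(M)>0$, and forces
$h_{m-q}(M)=\infty$ if $d>0$.

\paragraph{Step 1: the shift.}
Choose $\alpha\in(0,1]$ with $(1-\alpha)d\ge p$, and let
$v=(u^\alpha-\inf_Mu^\alpha)/\alpha$. Then $|\nabla u|=u^{1-\alpha}|\nabla v|$,
and $u$ is bounded on $\{v<1\}$. Hence there are constants $c,K>0$ such that
\begin{equation}\label{eq:subbounds}
 |\nabla u|\le K|\nabla v|,\qquad f\ge c|\nabla u|^k|\nabla v|^{-d}
 \qquad\text{on }\{v<1,\ \nabla u\ne0\}.
\end{equation}
Fix $t\in(0,1)$. The function $\min\{v,t/4\}$ is nonconstant, because $v$ is
nonconstant with infimum zero. So there is $R_0\ge1$ such that
$E=B_{R_0}\cap\{v<t/4\}$ satisfies $\int_Ef>0$. In this section we use
\[
 \eta=\Bigl(1-\frac rR-\frac vt\Bigr)_+,\qquad b=\frac{cR^{d+1}}{8t^d},
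\]
with $R\ge4R_0$ so large that $b>1$. Then $\eta\ge1/2$ on $E$, and $\eta=0$
outside $B_R\cap\{v<1\}$.

\paragraph{Step 2: the test.}
Almost everywhere,
\[
 \ip X{\nabla\eta^b}\le
 b\eta^{b-1}|\nabla u|^k\Bigl(\frac1R-\frac{|\nabla v|}t\Bigr).
\]
Where the right-hand side is positive we have $0<|\nabla v|<t/R$, and
\eqref{eq:subbounds} gives $|\nabla u|\le K$ and $b|\nabla u|^k/R\le f/8$. The
right-hand side is thus at most $f\eta^b/2$ where $\eta\ge1/4$, and at most
$K^kb\,4^{1-b}$ where $\eta<1/4$. By \eqref{eq:weak} with $\psi=\eta^b$,
\[
 2^{-b-1}\int_Ef\le\frac12\int_Mf\eta^b\le K^kb\,4^{1-b}V(R).
\]
Take logarithms and let $R\to\infty$. Since $d+1=m-q$, we obtain
\[
 h_{m-q}(M)\ge\frac{c\log2}{8t^d}>0.
\]
The constant $c$ does not depend on $t$. If $d>0$, letting $t\downarrow0$ gives
$h_{m-q}(M)=\infty$. \qed

\section{Weighted measures and Sobolev solutions}\label{sec:weighted}
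The corresponding extensions in \cite[Section 8]{QSX} assume that $u$ and
$1/u$ are locally bounded. For the integral criteria, the shifted cutoff makes
both bounds unnecessary.

\begin{proposition}[Weights and weaker regularity]
Replace $\mu$, both in $V$ and in \eqref{eq:weak}, by a measure with a smooth
positive density. Then Theorem~\ref{thm:main} and Corollary~\ref{cor:others}
hold with ``positive $u\in C^1(M)$'' replaced by
``$u\in W^{1,m}_{\loc}(M)$, positive almost everywhere''. So does
Theorem~\ref{thm:sub}, if in addition $1/u\in L^\infty_{\loc}(M)$.
\end{proposition}

\begin{proof}
The pointwise estimates do not involve the measure, and their integration uses
only that balls have finite positive measure.

Let $\psi\ge0$ be a bounded $W^{1,m}$ function with compact support. A
partition of unity and mollification in charts give smooth functions
$\psi_j\ge0$, uniformly bounded and supported in a fixed compact set, that
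converge to $\psi$ in $W^{1,m}$ and almost everywhere. Since
$X\in L^{m/k}_{\loc}$ and $f\in L^1_{\loc}$, inequality \eqref{eq:weak} passes
to $\psi$.

The functions composed with $u$ in Sections~\ref{sec:cutoff}
and~\ref{sec:integral} are $C^1$ on $[0,\infty)$ with bounded derivative. The
Sobolev chain rule therefore applies, all the tests belong to the class just
described, and the computations hold almost everywhere. The same is true in
Section~\ref{sec:sub}, with the essential infimum, because
$\tau\mapsto\tau^\alpha$ has bounded derivative away from zero.
\end{proof}

\end{document}
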